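\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Sharp-edged solitons of semiconductor resonators above band gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the field--carrier model of a driven semiconductor
resonator has two-dimensional bright and dark solitons at large
bistability parameter $C$, for every mixture of absorptive and
self-focusing nonlinearity, with or without heating. Their shape,
their holding intensity ($\propto C^{4/3}$) and a stability criterion
are given by Bessel functions. Bright solitons meet the criterion in
an explicit window of radii. Dark solitons violate it without heating,
but heating can stabilize them. When refraction dominates, the
criterion gives full nonlinear stability. Otherwise it covers all
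perturbations except corrugations of the soliton edge on the scale of
its own thickness.
\end{abstract}
\maketitle

Bright and dark spatial solitons were observed above the band gap of a
quantum-well resonator by Taranenko, Weiss and Stolz \cite{TWS}. These
solitons switch on without thermal delay, and the subsequent heating
destroys them for some parameters and spares them for others. If they
are to carry information \cite{TW,Barland}, one would like to know
beforehand which solitons exist and which survive.

In two dimensions this question has mostly been answered numerically,
for saturable absorbers \cite{FS}, for semiconductors \cite{Semi}, and
with heating, which can make solitons drift \cite{Heat}. Analytical
descriptions use an order-parameter equation near the onset of
bistability \cite{TML}, or replace the nonlinearity by a step
\cite{Rosanov}. The stability proofs known to us concern the
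one-dimensional Kerr resonator \cite{Bengel}. Here we treat the
saturable, diffusive model of \cite{TWS} itself. At large $C$, light
and absorption expel each other and a thin wall separates them. We
find that (i) bright and dark solitons exist and have closed forms,
(ii) their growth rates are the zeros of explicit functions, and (iii)
these functions show when heating is harmless, harmful or necessary.
The idea of gluing a wall between two outer solutions is taken from
the theory of phase-separated condensates \cite{Glue}. The optical
wall is complex and has no energy functional, so it requires a new
argument.\\

For the field $E$, carrier density $N$ and temperature $T$ on the
plane we take
\begin{equation}\label{model}
\begin{aligned}
\partial_tE&=E_{\rm in}-[1+i\delta+2iC\bar\alpha\,e^{hT}(1-N)]E+i\nabla^2E,\\
\partial_tN&=-\gamma[N-|E|^2(1-N)-d\nabla^2N],\\
\tau\partial_tT&=-\gamma[T-N-d_T\nabla^2T],
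\end{aligned}
\end{equation}
with $\gamma,d,d_T,\tau>0$. For $h=0$ the first two lines are exactly
Eq.~(1) of \cite{TWS}, and $\delta=\theta-2C\Re\alpha$ is the detuning
of the bleached resonator. We allow any $\alpha\neq0$ with
$\Re\alpha\ge0$ and $\Im\alpha\ge0$. Heat is produced by
recombination, as in \cite{Heat}, and $e^{hT}$ is a phenomenological
description of the band gap shift. For $h>0$ heating raises the
holding intensity, which is the direction reported in \cite{TWS}. All
parameters except $C$, $E_{\rm in}$ and $\gamma$ are fixed, and
\[
\e=(2C|\alpha|)^{-1/3},\qquad c=\bar\alpha/|\alpha|,\qquad
\kappa=\sqrt{i-\delta}\ \ (\Im\kappa>0),\qquad q=\sqrt{(1+\sigma)/d}.
\]

The circle $r=R$ divides the plane into a lit and an unlit side. The
disc is lit for a bright soliton and unlit for a dark one. Let $s$ be
the distance from the circle, counted positive on the unlit side. We
define $Y_n$ on the lit side and $Q_n$ on the unlit side by
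\[
\text{bright:}\ \ Y_n=\frac{J_n(\kappa r)}{J_n(\kappa R)},\ \
Q_n=\frac{K_n(qr)}{K_n(qR)};\qquad
\text{dark:}\ \ Y_n=\frac{H^{(1)}_n(\kappa r)}{H^{(1)}_n(\kappa R)},\ \
Q_n=\frac{I_n(qr)}{I_n(qR)}.
\]
At $r=R$ put $\Lambda_n=\partial_sY_n$,
$\Gamma_n(\sigma)=-\partial_sQ_n$ and $S=\Gamma_0(0)>0$. Green's
identity gives $\Im\Lambda_0\ne0$. The limiting profiles are
\begin{equation}\label{outer}
U_0=f\kappa^{-2}(1-Y_0)\ \ \text{(lit side)},\qquad
M_0=1-Q_0|_{\sigma=0}\ \ \text{(unlit side)},
\end{equation}
each extended by zero, where
\begin{equation}\label{f}
f=P\,|\kappa^2/\Lambda_0|\,(e^{hT_R}S)^{2/3}.
\end{equation}
Here $T_R$ is the value of $1-(1-d_T\nabla^2)^{-1}M_0$ at $r=R$, and
$P>0$ is a wall constant, defined below, that depends only on
$\arg\alpha$. We call $R$ \emph{admissible} if $U_0$ has no zero in
the interior of the lit side. All radii turn out to be admissible for
dark solitons, and all but isolated ones for bright solitons.

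\medskip\noindent\textbf{Theorem 1.} \emph{For every admissible $R$
and all large $C$ there is a holding field with
\begin{equation}\label{law}
E_{\rm in}^2=d\,f^2\,(2C|\alpha|)^{4/3}\,[1+O(\e^{1/2})]
\end{equation}
at which \eqref{model} has a stationary radial soliton on a
homogeneous background. As $C\to\infty$, $E/E_{\rm in}\to iU_0/f$ and
$1-N\to M_0$ uniformly.}
\medskip

Consider perturbations proportional to $e^{in\phi+\gamma\sigma t}$.
Let $\Theta_n(\sigma)$ be the amplitude at $r=R$ of
$(1+\tau\sigma-d_T\nabla^2)^{-1}(SQ_ne^{in\phi})$, with $Q_n$ extended
by zero. Define
\begin{equation}\label{F}
F_n(\sigma)=3\Re(\Lambda_n-\Lambda_1)+2[\Gamma_n(\sigma)-\Gamma_1(0)]
+2h[\Theta_n(\sigma)-\Theta_1(0)].
\end{equation}
We say that \emph{criterion} (S) holds if the $F_n$ have no zeros in
$\Re\sigma\ge0$ other than a simple zero of $F_{\pm1}$ at $\sigma=0$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $C$ be large and the
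carriers slow, $\gamma<\gamma_0(C)$.}

(a) \emph{If some $F_n$ has a zero with $\Re\sigma>0$, the soliton is
linearly unstable.}

(b) \emph{If} (S) \emph{holds, then apart from translations all linear
perturbations decay exponentially, except possibly in the harmonics
$\eta_0\le\e|n|\le1/\eta_0$. Here $\eta_0>0$ does not depend on $C$.
The soliton is asymptotically stable under radial perturbations.}

(c) \emph{There is an absolute constant $\mu_0>0$ such that this
exception is absent if $\Im\alpha<\mu_0\Re\alpha$. Under} (S),
\emph{every solution starting close to the soliton in
$H^2(\mathbb R^2)$ then converges exponentially to a translate of it.}
\medskip

Both results rest on the flat wall,
\begin{equation}\label{wall}
u''=cmu,\qquad m''=|u|^2m\qquad(x\in\mathbb R).
\end{equation}
Its perturbations $\psi=(v,\hat v,w)$ of $(u,\bar u,m)$, with real
wave number $k$ and $\Re\varsigma\ge0$, obey
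\begin{equation}\label{lin}
\begin{gathered}
(-\partial_x^2+k^2+cm)v+cuw=0,\qquad
(-\partial_x^2+k^2+\bar cm)\hat v+\bar c\bar uw=0,\\
(-\partial_x^2+k^2+\varsigma+|u|^2)w+m(\bar uv+u\hat v)+\beta|u|^2m=0.
\end{gathered}
\end{equation}
The constant $\beta$ represents a change of holding intensity. With
$a=1+\max(x,0)$ and $b=1+\max(-x,0)$ we use the norm
\begin{equation}\label{norm}
\|\psi\|^2=\int a|\nabla v|^2+|av/b|^2+b^2|\nabla w|^2+|b^2w/a|^2 .
\end{equation}
Here and below $\hat v$ is treated like $v$.

\medskip\noindent\textbf{Lemma.} \emph{Let $|c|=1$, $\Re c\ge0$.}

(a) \emph{Equation \eqref{wall} has a solution with $u\neq0$
everywhere and $m$ positive, increasing and log-concave. The slopes
$u'(-\infty)$ and $m'(+\infty)$ are finite and nonzero. At the
opposite ends $u$ and $m$ decay faster than any exponential.}

(b) \emph{For $k=\varsigma=0$, a finite-norm solution of \eqref{lin}
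has $\beta=0$ and is a multiple of $(u',\bar u',m')$.}

(c) \emph{For $\beta=0$ there is no nonzero finite-norm solution if
$k=0\ne\varsigma$, or if $c=1$ and $k\ne0$.}
\medskip

To prove (a), take the convex functions $m$ with
$\max(0,1+x)\le m\le e^x$. They form a convex set, compact under
locally uniform convergence. For such $m$ the Lax--Milgram lemma gives
a unique solution of $u''=cmu$ with $u(0)=1$ for which
$A=\int_x^\infty|u'|^2$ and $B=\int_x^\infty m|u|^2$ are finite. With
$\rho=|u|$ and $z=-u'/u$,
\begin{equation}\label{AB}
-\bar uu'=\rho^2z=A+cB .
\end{equation}
Hence $u$ has no zeros and $\rho$ decreases. Now solve
$\tilde m''=\ell^2\rho^2\tilde m$ with $\tilde m(-\infty)=0$ and
$\tilde m(0)=1$. The slope $\tilde m'(0)$ increases from $0$ to
$\infty$ with $\ell$, and we choose $\ell$ so that it equals $1$.
Since $\rho$ decreases, $y=\tilde m'/\tilde m\ge\ell\rho$, and so
$y'=\ell^2\rho^2-y^2\le0$. Thus $\tilde m$ is convex and log-concave
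and lies in the same set. The map $m\mapsto\tilde m$ is continuous, by
uniqueness at each step. Schauder's theorem gives a fixed point, and
$(\ell u,m)$ solves \eqref{wall}.

By \eqref{AB}, $A+B\le\sqrt2\rho|u'|\le-(A+B)'/\sqrt{2m}$. This gives
the decay of $u$ and a finite $m'(+\infty)$. Since $m\le e^x$, the
limit $u'(-\infty)$ exists. It is nonzero because
$\rho''=[m\Re c+(\Im z)^2]\rho\ge0$. Finally $m'/m\ge\rho$ gives the
decay of $m$. The walls obtained in this way form a compact family as
$c$ varies. We fix one for each $c$ and set
$P=|u'(-\infty)|/m'(+\infty)^{2/3}$.

The phase of $u$ turns without limit, so an increase of absorption at
one point need not lower the intensity everywhere. A proportional
increase on a half-line $x<\xi$ does, and this is the key to (b) and
(c). For $x<\xi$ put $Z=\int_x^\xi cmu^2$ and $\zeta=Z/u^2$. We claim
that
\begin{equation}\label{pos}
\Re\zeta>0,\qquad\Re(\zeta/z^2)\ge0,\qquad\Re(z-\zeta)\ge0 .
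\end{equation}
Hold $m$ fixed and let $c$ range over the whole half-plane
$\Re c\ge0$. Take first $c=-i$. Let a dot denote $-d/dx$, and put
$p=\dot u$, $X_0=Z\bar u^2$, $X_1=Z\bar u\bar p$, $X_2=Z\bar p^2$.
Using $u\bar p=A+iB$ one finds
\begin{equation}\label{chain}
\begin{aligned}
(2\rho^2A-\Re X_0)^{\textstyle\cdot}&=4A^2+2\{\rho^2|p|^2-\Re X_1\},\\
(AB-\Im X_1)^{\textstyle\cdot}&=m(2\rho^2A-\Re X_0)+\{|p|^2B-\Im X_2\},\\
\Re\dot X_2&=2m(AB-\Im X_1),\\
\Re\dot X_1&=\Re X_2+m\{\rho^2B-\Im X_0\},\\
\Re\dot X_0&=2\Re X_1 .
\end{aligned}
\end{equation}
The braces are nonnegative because $|Z|\le B\le\rho|p|$. The five
differentiated quantities are nonnegative at $x=\xi$. Reading
downwards, each is therefore positive for $x<\xi$. This proves the
first two inequalities, since $\zeta=X_0/\rho^4$ and
$\zeta/z^2=X_2/|p|^4$. For the third, $y=m'/m$ decreases to zero, so
\[
z^2-cm=u^{-2}\int_x^\infty cm'u^2=\int_x^\infty\zeta\,[-y'(\xi)]\,d\xi .
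\]
Hence $\Re z^2\ge0$, that is $A\ge B$, and
$\Re\zeta\le B/\rho^2\le A/\rho^2=\Re z$.

Rescaling $m$ and conjugating give \eqref{pos} for all imaginary
$c\neq0$. The three functions in \eqref{pos} are analytic in $c$. From
\eqref{AB}, $|\zeta|\le\sqrt2|z|$ and $|z|\ge\sqrt{|c|m/2}$. Testing
the equation for $u$ with a ramp of length $\min(1,|c|^{-1/2})$ gives
$z=O(1+|c|^{1/2})$. All three functions are thus
$O(|c|^{1/2}+|c|^{-1/2})$, and the Phragm\'en--Lindel\"of principle
extends \eqref{pos} to $\Re c>0$.

For $k=0$ and $w=m\mathbf 1_{x<\xi}$ the field response is $v=-uW$,
with $W=\int_{-\infty}^{\min(x,\xi)}\zeta$. Put
$g_\xi=-\Re(\bar uv)=\rho^2\Re W>0$. Then $g_\xi'=-2\rho^2H\Re z$,
where $H=\Re W-\Re\zeta/(2\Re z)$ and $\zeta=0$ for $x\ge\xi$. The
equations $z'=z^2-cm$ and $\zeta'=2z\zeta-cm$ give
\[
H'=\frac{|z|^4\Re(\zeta/z^2)+m\Re c\,\Re(z-\zeta)}{2(\Re z)^2}\ge0
\qquad(x<\xi).
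\]
Also $H(-\infty)=0$, and $H$ is constant for $x>\xi$. Thus $g_\xi$ is
\emph{positive and decreasing} in $x$.

A general $w$ is a superposition of these half-line profiles with
density $\nu=-(w/m)'$. By Hardy's inequality the $w$-part of
\eqref{norm} is equivalent to $\int b^2m^2|\nu|^2$. Writing
$g[\nu]=\int g_\xi\,\nu(\xi)\,d\xi$, we bring \eqref{lin} with $k=0$
to the form
\begin{equation}\label{nu}
(m^2\nu)'/m^2+\varsigma w/m=2g[\nu]-\beta\rho^2 .
\end{equation}
The operator $\Pi\nu=2m^{-2}\int_{-\infty}^xm^2g[\nu]$ has a positive
kernel. It is compact, because it consists of the Green operators of
\eqref{lin} (bounded as shown below) joined by the rapidly decaying
factor $mu$. By Jentzsch's theorem \cite{Schaefer}, the spectral
radius of such an operator is a simple eigenvalue with positive right
and left eigenfunctions. Translation supplies the nonnegative fixed
point $-y'$, so this eigenvalue is $1$. For $\varsigma=0$, \eqref{nu}
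reads $\nu-\Pi\nu=-\beta m^{-2}\int_{-\infty}^xm^2\rho^2$. Pairing
with the left eigenfunction gives $\beta=0$, and (b) follows.

For $\varsigma\ne0$ and $\beta=0$, $\nu$ decays exponentially at
$+\infty$. Differentiating \eqref{nu} and using Kato's inequality we
obtain
\[
-[(m^2|\nu|)'/m^2]'\le2|g[\nu]'|\le-2g[|\nu|]' .
\]
Integration from $+\infty$ and then from $-\infty$ gives
$|\nu|\le\Pi|\nu|$. The left eigenfunction forces equality, so $|\nu|$
is a multiple of $-y'\sim x^{-2}$. Hence $\nu=0$. For $c=1$, $k\ne0$
the same argument applies to $w$ itself. Both Green operators at
$k=\varsigma=0$ are then positive and dominate those at
$(k,\varsigma)$. So $|w|$ is a multiple of $m'$, which does not decay.
This proves the Lemma.\\

We now construct the solitons. Measure lengths in units of $\e$, so
that $x=s/\e$, and put
\[
E=i\sqrt{d(1+\beta)}\,u/\e,\qquad 1-N=\e m,\qquad
E_{\rm in}=\sqrt{d(1+\beta)}\,f/\e^2 .
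\]
With $T$ expressed through $m$, the stationary equations are
\begin{equation}\label{stat}
(-\nabla^2-\e^2\kappa^2+ce^{hT}m)u=-\e f,\qquad
[-\nabla^2+\e^2/d+(1+\beta)|u|^2]m=\e/d .
\end{equation}
The rescaled wall $u_*=e^{i\phi_0}\ell u(\ell x)$,
$m_*=e^{-hT_R}\ell^2m(\ell x)$ solves \eqref{wall} with $ce^{hT_R}$ in
place of $c$. By \eqref{f} we can choose $\ell$ and $\phi_0$ so that
its two slopes equal $\partial_sU_0$ and $\partial_sM_0$ at $r=R$. We
shift it so that $m_*-Sx\to0$ at $+\infty$. With a cutoff $\chi$
supported near $0$ and equal to $1$ there, the approximate solution is
\[
u_a=U_0/\e+\chi(s)[u_*-u_*'(-\infty)\min(x,0)],\qquad
m_a=M_0/\e+\chi(s)[m_*-S\max(x,0)] .
\]
Beyond $r=R+2$ we smoothly add the constants that turn its limits into
an exact homogeneous solution of \eqref{stat}. They are
$O(\e^2),O(\e)$ in the bright case and $O(1),O(\e^3)$ in the dark
case. From now on $a$ and $b$ are truncated at $1/\e$, and integrals
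carry the measure $(r/R)dx$. Admissibility gives $|u_a|\asymp b$ on
the lit side, and $m_a\asymp a$ on the unlit side. Everywhere
$m_a\ge0$ and $bm_a|u_a|\lesssim e^{-|x|}+\e$.

We test the field equation with $a\bar v$ and the carrier equation
with $b^2\bar w$. A residual $(r_1,r_2)$ then has dual norm
$\|\cdot\|_*\lesssim\|br_1\|_2+\|ar_2\|_2$. The kinks of $u_a$ and
$m_a$ at $x=0$ cancel. Apart from the term $\beta\Phi$ in the carrier
equation, $\Phi=\chi|u_*|^2m_*$, substitution gives
$|br_1|+|ar_2|\lesssim\e e^{-\eta|s|}$. Here and below $\eta$ denotes
a small positive constant. This residual and its derivative in $\beta$
have dual norm $O(\e^{1/2})$.

Let $\mathcal L(n,\sigma)$ be the linearization in the harmonic $n$,
with $\partial_tE$ omitted and $T$ eliminated, for
$\Re\sigma\ge-\frac12(1+\tau)^{-1}$. At $(u_a,m_a)$ its diagonal
entries are
\[
L_1=-\nabla^2-\e^2\kappa^2+ce^{hT}m_a,\qquad
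L_2=-\nabla^2+\e^2(1+\sigma)/d+|u_a|^2 .
\]
The numbers $1$, $-\kappa^2$ and $c$ lie in a sector of opening less
than $\pi$. Together with Hardy's inequality this shows that the forms
of $L_1$ and $L_2$ control $\int|\nabla v|^2+ab^{-2}|v|^2$ and
$\int|\nabla w|^2+b^2a^{-2}|w|^2$. The weights of \eqref{norm} are
inserted as $a+K$ and $(b+K)^2$, with $K$ large and fixed. They vary
only where the potential is bounded below, so the commutators are
$O(1/K)$. Hence $L_1^{-1}$ and $L_2^{-1}$ are bounded uniformly in
$\e,n,\sigma$. The same holds for the flat wall.

The coupling $u_aw$ is bounded, since $a|u_a|\lesssim b$. The reverse
coupling $m_a\bar u_av$ is localized up to $O(\e)$. The temperature
perturbation is $O(\e^{1/2}\|\psi\|)$ in $L^\infty$ and in the
unscaled $L^2$, so it contributes an operator of norm $O(\e^{1/2})$.
Thus $\mathcal L$ is triangular up to small and compact terms. It has
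index zero, and
\begin{equation}\label{apriori}
\|\psi\|\lesssim\|\mathcal L\psi\|_*+\|e^{-|x|/2}v\|_2 .
\end{equation}
Put $\lambda=\e(1+|n|+|\sigma|^{1/2})$. For small $\lambda$ the map
\begin{equation}\label{border}
(\psi,\beta)\mapsto(\mathcal L\psi+\beta\Phi,\ w|_{x=0})
\end{equation}
has a uniformly bounded inverse. Otherwise there is a normalized
sequence with $\lambda\to0$ whose images tend to zero. A subsequence
converges locally to a solution of \eqref{lin} with $k=\varsigma=0$
and $w(0)=0$. This limit is nonzero by \eqref{apriori}, contrary to
Lemma (b).

For the nonlinear terms, the one-dimensional Sobolev inequality gives
$|v|/b\lesssim b^{-1/2}\|\psi\|$ on the lit side and
$|w|/a\lesssim a^{-1/2}\|\psi\|$ on the unlit side. In each tested
term ($wv$, $m_a|v|^2$, $u_a\bar vw$, $|v|^2w$) we estimate two
factors in $L^2$ by \eqref{norm} and the others by these bounds. In
$r<R/2$ the supremum is replaced by an $L^p$ norm with $p$ large. This
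costs an arbitrarily small power of $\e$, which the spare factor
$b^{-1/2}$ or $a^{-1/2}\asymp\e^{1/2}$ absorbs. Hence the nonlinear
remainder has Lipschitz constant $O(\|\psi\|+|\beta|)$. The
contraction principle and \eqref{border} give an exact solution with
$\|\psi\|+|\beta|=O(\e^{1/2})$, which proves \eqref{law}. By the same
estimates $\mathcal L$ changes by only $O(\e^{1/2})$, uniformly in $n$
and $\sigma$, when it is taken at the exact solution $(u,m)$. We do so
from now on.

The Sobolev bounds, with elliptic regularity at the origin, give
$\e u\to U_0$ and $|u|\asymp b$ on the lit side, and $\e m\to M_0$ and
$m\asymp a$ on the unlit side. Each field is \emph{screened} on the
side where its potential is large. There it is bounded by source
divided by potential, plus $e^{-\eta|x|}$ times its size at the edge.
This standard estimate follows from the form bounds with an
exponential weight and interior regularity. It yields
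\begin{equation}\label{screen}
0<m\lesssim e^{-\eta|x|}+\e/b^2\quad(x<0),\qquad
|u|\lesssim e^{-\eta x}+\e/a\quad(x>0),
\end{equation}
where positivity follows from the maximum principle. Theorem 1 is
proved.\\

To find the spectrum, set $k=\e n/R$ and $\varsigma=\e^2\sigma/d$. For
small $\lambda$ solve $\mathcal L\psi+\beta_n(\sigma)\Phi=0$ with
$w=\partial_xm$ at $x=0$. The eigenvalues are the zeros of the
analytic function $\beta_n$, with the same multiplicities. For
$(n,\sigma)=(1,0)$ the solution is $\psi_0=\partial_x(u,\bar u,m)$,
with $\beta_1(0)=0$. We show that
\begin{equation}\label{evans}
-\tfrac32\beta_n(\sigma)=
\begin{cases}
\e F_n(\sigma)+o(\e),&n,\sigma\text{ bounded},\\
3|k|+2\sqrt{k^2+\varsigma}+o(\lambda),&\e\ll\lambda\ll1 .
\end{cases}
\end{equation}

Consider first the region away from the wall. The function
$\chi(\lambda x)(u_*',\bar u_*',m_*')$ has residual
$O(\lambda^{1/2})$ in the dual norm. By \eqref{border}, $\psi$ differs
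from it by $O(\lambda^{1/2})$. In the variable $\lambda x$, therefore,
$v$ on the lit side and $w$ on the unlit side have bounded energy, and
their edge values tend to $u_*'(-\infty)$ and $S$. By \eqref{screen}
and screening, the coupling terms are $o(\lambda^2)$ for
$|x|\gtrsim1/\lambda$. So the limits are the finite-energy solutions
of the uncoupled equations, and convergence is $C^1$ away from the
edge and the origin. In the first case of \eqref{evans} they are
$u_*'(-\infty)Y_n$ and $SQ_n$, and the temperature perturbation at the
edge is $-\e\Theta_n(\sigma)+o(\e)$. In the second case they are
$u_*'(-\infty)e^{|k|x}$ and $Se^{-x\sqrt{k^2+\varsigma}}$, and the
temperature perturbation is $O(\sqrt{\e\lambda})=o(\lambda)$.

Next we match across the wall. The difference $\tilde\psi=\psi-\psi_0$
obeys the linearized equations with the sources $\beta_n\Phi$,
$O(\lambda^2)$, and a thermal term $O(\lambda)mu$. Fix a small $s_0$
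and put
\[
\Xi=|\beta_n|+\sup_{|x|\le s_0/\lambda}|\tilde\psi|/(1+|x|).
\]
By \eqref{screen} and screening, the radial Laplacian of $\tilde v$ on
the lit side, and of $\tilde w$ on the unlit side, is
$(\Xi+\lambda)O(e^{-\eta|x|}+\e/(1+|x|))+O(\lambda^2)$. Their slopes
at $|x|=s_0/\lambda$ are $O(\lambda)$. At smaller $|x|$ the slopes
differ from these values by
\begin{equation}\label{slope}
(\Xi+\lambda)\,O(e^{-\eta|x|}+\e|\ln\e|)+O(\lambda s_0).
\end{equation}
If $\Xi/\lambda$ were unbounded, a subsequence of
$(\tilde\psi,\beta_n)/\Xi$ would converge to a nonzero finite-norm
solution of \eqref{lin} with $k=\varsigma=0$ and $w(0)=0$. Lemma (b)
excludes this. Hence, along subsequences,
$(\tilde\psi,\beta_n)/\lambda$ converges to a solution of the wall
problem that grows at most linearly. Letting $s_0\to0$ in
\eqref{slope} shows that its slopes are those of the outer solutions.

Write these slopes, before division by $\lambda$, as
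$\ell_1u_*'(-\infty)$, its conjugate, and $\ell_2S$. Let $\vartheta$
be $h$ times the temperature difference at the edge. In the first case
\[
\ell_1=\e(\Lambda_n-\Lambda_1),\qquad
\ell_2=-\e[\Gamma_n(\sigma)-\Gamma_1(0)],\qquad
\vartheta=-\e h[\Theta_n(\sigma)-\Theta_1(0)].
\]
In the second, $\ell_1=|k|$, $\ell_2=-\sqrt{k^2+\varsigma}$ and
$\vartheta=0$. The symmetries of the wall provide the exact solutions
\[
e_1(xu_*'+u_*,\ x\bar u_*'+\bar u_*,\ xm_*'+2m_*)
+e_2(iu_*,\,-i\bar u_*,\,0)
-(\tfrac12\beta u_*,\,\tfrac12\beta\bar u_*,\,\vartheta m_*)
\]
for the sources $\beta$ and $\vartheta$. Their slopes match if
$2e_1+ie_2-\beta/2=\ell_1$, $2e_1-ie_2-\beta/2=\bar\ell_1$ and
$3e_1-\vartheta=\ell_2$. This requires
$-\frac32\beta=3\Re\ell_1-2\ell_2-2\vartheta$. After subtracting this
solution the limit has finite norm, so Lemma (b) gives
$\beta_n=\beta+o(\lambda)$. This is \eqref{evans}.

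Take now any sequence of eigenvalues with $\Re\sigma\ge0$ and
$\e\to0$. By \eqref{apriori}, normalized eigenfunctions have a local
limit with $v\ne0$. This rules out $|k|\to\infty$. It also rules out
$|\varsigma|\to\infty$, which would force $w=0$ and hence $v=0$. If
$k\to0$, Lemma (c) gives $\varsigma\to0$. The second line of
\eqref{evans} has real part $\gtrsim\lambda$, so $n$ and $\sigma$ are
bounded. By Hurwitz's theorem, bounded eigenvalues correspond to the
zeros of $F_n$, with multiplicity. Under (S), only the translations
remain outside the band of Theorem 2(b).

An eigenvalue inside the band would produce a mode of the flat wall
with $k\ne0$. Suppose that such modes exist for a sequence $c\to1$.
The walls form a compact family, and $(k,\varsigma)$ is bounded as
before. A nonzero limit of $(k,\varsigma)$ contradicts Lemma (c). A
zero limit contradicts the second line of \eqref{evans}, whose proof
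holds for flat walls ($\e=0$) uniformly in $c$. This gives $\mu_0$.

It remains to restore $\partial_tE$, at fixed $C$. Since $N<1$ and
$\Im\alpha\ge0$, the resolvent of the field equation has $L^2$ norm at
most $1$ for $\Re\sigma\ge0$. Eliminating $E$ and $T$ leaves
$\sigma+1-d\nabla^2$ plus an operator bounded uniformly in $\gamma$
and $\sigma$. This is invertible for large $|\sigma|$. For bounded
$\sigma$ it converges in norm to the operator treated above as
$\gamma\to0$. The eigenvalue count is therefore unchanged, and the
translations remain exact eigenfunctions. Away from them the resolvent
is uniformly bounded on the harmonics concerned, in $L^2$ and hence in
$H^2$. The Gearhart--Pr\"uss theorem turns this bound into exponential
decay of the linear flow. The nonlinearity is smooth on the algebra
$H^2(\mathbb R^2)$, so exponential decay transverse to the
translations implies nonlinear convergence to a translate \cite{KP}.
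Theorem 2 is proved.\\

We can now evaluate criterion (S). Let $j_{nl}$ be the $l$-th positive
zero of $J_n$, and put
$G=1+\delta^{-2}+\sqrt{\delta^{-2}+\delta^{-4}}$.

\medskip\noindent\textbf{Theorem 3.} \emph{For every blue detuning
$\delta\le-4/3$ the window
\begin{equation}\label{window}
j_{01}^2\le|\delta|R^2\le j_{11}^2/G
\end{equation}
is nonempty and admissible for bright solitons. In this window:}

(a) \emph{If $h\le0$ and $2|h|RS\le1$, then} (S) \emph{holds for all
$\tau$ and $d_T$. This includes $h=0$ for every $d$, and any given
$h<0$ once $|\delta|$ is large.}

(b) \emph{If $h>0$, the soliton is unstable to drift when
$h|\Theta_1'(0)|>\Gamma_1'(0)$. This is the case for all large $\tau$.}

\medskip\noindent\textbf{Theorem 4.} \emph{Every $R$ is admissible for
dark solitons. For $h\le0$ these solitons are unstable. For every
$R,\delta,d,\tau$ there are $h>0$ and $d_T$ for which they satisfy}
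(S).
\medskip

For both proofs we use
$R\Gamma_n=\int(|Q_n'|^2+(q^2+n^2/r^2)|Q_n|^2)\,r\,dr$. By the
Dirichlet principle, $\Gamma_n(0)$ increases with $|n|$,
$\Gamma_n'(0)>0$, and $\Re\Gamma_n(\sigma)>\Gamma_n(0)$ for
$\Re\sigma\ge0$, $\sigma\ne0$. In this half-plane
$\Re\Gamma_n\to\infty$ as $|\sigma|\to\infty$. By the maximum
principle, $|\Theta_n(\sigma)|\le\Theta_n(0)\le S$, $\Theta_n(0)$
decreases with $|n|$, and $\Theta_n'(0)<0$. For $h\le0$, (S) is
therefore equivalent to $F_n(0)>0$ for all $|n|\ne1$, whatever the
thermal time.

For bright solitons put $t=\kappa^2R^2$, so that $\Re t=|\delta|R^2$,
and let $\omega(y)=\Re[t/(y-t)]$. The product formula for $J_n$ gives
$R\Re\Lambda_n=n-2\sum_l\omega(j_{nl}^2)$ for $n\ge0$. The sign of
$-\omega'(y)$ is that of $y^2-(1+\delta^{-2})(2y-\Re t)\Re t$. Thus
$\omega$ decreases for $y\ge G\Re t$, and in particular for
$y\ge j_{11}^2$. It follows that $R\Re(\Lambda_n-\Lambda_1)\ge n-1$,
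so $F_n(0)>0$ for $n\ge2$. Moreover $\omega(j_{01}^2)\le-1$ and
$j_{1l}<j_{0,l+1}$, so
\[
R\Re(\Lambda_0-\Lambda_1)=-1-2\omega(j_{01}^2)
+2\sum_l[\omega(j_{1l}^2)-\omega(j_{0,l+1}^2)]\ge1 .
\]
At $\sigma=0$ we have
$\Gamma_1-\Gamma_0=1/R+q(K_0/K_1-K_1/K_0)<1/R$. Hence
$RF_0(0)>1-2|h|RS$. Since $RS=qRK_1(qR)/K_0(qR)\to0$ as $R\to0$, this
proves (a). In case (b), $F_1(0)=0$, $F_1'(0)<0$ and
$F_1(+\infty)=+\infty$, so $F_1$ has a positive zero. The quantity
$|\Theta_1'(0)|$ grows linearly with $\tau$. This is the analogue of
the thermal drift of \cite{Heat}.

The window is nonempty because $G\le5/2<j_{11}^2/j_{01}^2$. As for
admissibility, the phase of
$J_0(\kappa r)=\prod_l(1-\kappa^2r^2/j_{0l}^2)$ decreases strictly
with $r$. The modulus is an unbounded, hence nonperiodic, analytic
function of this phase. So $J_0(\kappa r)=J_0(\kappa R)$ with $r<R$
can occur only for isolated $R$. In the window the first factor turns
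by less than $\pi$, and the others together by at most
$2\Im t\sum_{l\ge2}j_{0l}^{-2}<\pi$. No value is then repeated.

For dark solitons $H^{(1)}_n(\kappa r)\propto K_n(-i\kappa r)$, and
the product formula of Dixon and Ferrar \cite{DF} reads
\[
|K_n(-i\kappa r)|^2=\int_0^\infty K_0(r\Omega)\cosh ny\,dy,\qquad
\Omega^2=2|\kappa|^2\cosh y+2\delta .
\]
Thus $|Y_0|$ decreases strictly and every $R$ is admissible. Also
$2\Re\Lambda_n$ is the mean of $\Omega K_1(R\Omega)/K_0(R\Omega)$,
which increases with $y$, under the weight $K_0(R\Omega)\cosh ny$. It
therefore increases with $|n|$. For $h\le0$ this gives $F_0(0)<0$, so
$F_0$ has a positive zero. For $h=0$ all other harmonics satisfy (S).

Heat can remove this radial instability by acting as a long-range
inhibitor, a mechanism familiar from reaction--diffusion spots
\cite{OMK}. With $q_T^2=(1+\tau\sigma)/d_T$,
\[
\Theta_n(\sigma)=\frac S{d_T}K_n(q_TR)\int_0^RI_n(q_Tr)\,Q_n\,r\,dr .
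\]
Take $h=h_0d_T/\ln d_T$ and let $d_T\to\infty$. For $n\ne0$,
$h\Theta_n\to0$ uniformly, so these harmonics still satisfy (S) by
Rouch\'e's theorem. The term $h\Theta_0$ stays bounded, so the zeros
of $F_0$ in $\Re\sigma\ge0$ stay bounded. On bounded sets
\[
F_0(\sigma)\to3\Re(\Lambda_0-\Lambda_1)+2[\Gamma_0(\sigma)-\Gamma_1(0)]
+2h_0S\sum_l\frac1{q^2+j_{0l}^2/R^2}.
\]
The sum has positive real part, and the other terms together have
positive real part outside a compact set. For large $h_0$ the limit
has no zero in $\Re\sigma\ge0$. This proves Theorem 4.\\

These results have limits. The constant $\mu_0$ and the thresholds for
$C$ and $\gamma$ come from compactness arguments and are not
evaluated. The parameters of Fig.~3a of \cite{TWS} give $\delta=-4.5$
and a window of about $1.13\le R\le1.60$, but we do not claim that
$C=15$ lies in the proven range. For the same reason Theorem 4 does
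not conflict with the unheated dark solitons computed at moderate $C$
\cite{TW}. For $\Im\alpha\ge\mu_0\Re\alpha$ we have not excluded edge
corrugations with $|n|\asymp C^{1/3}$. They are absent whenever
\eqref{lin} has no mode with $k\ne0$, a condition on $\arg\alpha$
alone. The switching transient is not treated.

In summary, bright and dark solitons of the planar semiconductor
resonator model exist at large $C$ for every nonlinearity between pure
absorption and pure self-focusing. They have the profiles
\eqref{outer} and the holding intensity \eqref{law}, and their growth
rates follow from \eqref{F}. When refraction dominates, both kinds
include fully asymptotically stable solitons in the presence of
heating, however slow. For the bright ones it suffices to choose the
radius in \eqref{window} and heating that moderately lowers the
holding intensity. The dark ones need heating that raises it.

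\end{document}
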